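\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Db}{\bar D_t}
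\newcommand{\eqdefa}{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[MHD equations with coefficients of arbitrary oscillation]
{Global solutions of $3$-D density-dependent incompressible MHD equations with viscosity and resistivity of arbitrary oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 3-D inhomogeneous incompressible MHD equations with an initial density which is only bounded and bounded away from zero. The viscosity and the resistivity are arbitrary positive continuous functions of the density, and neither has to be close to a constant. If the initial velocity and magnetic field are small in $\dot B^{1/2}_{2,\infty}(\R^3)$, we construct a global weak solution. We show that every weak solution obeying the strong energy inequality keeps the critical regularity of its data, lies in $\dot H^1$ at all positive times, and has a H\"older continuous magnetic field. When the viscosity is constant, the weak solution is unique, with no further condition on the data or on the resistivity.
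\end{abstract}

\maketitle

\section{Introduction}

We study the global existence, regularity and uniqueness of solutions to the density-dependent incompressible magnetohydrodynamics (MHD) system in $\R^+\times\R^3$:
\begin{equation}\label{MHD}
\begin{cases}
\p_t\rho+\dive(\rho u)=0,\\
\p_t(\rho u)+\dive(\rho u\otimes u)-2\dive\bigl(\mu(\rho)d(u)\bigr)+\na\Pi=B\cdot\na B,\\
\p_tB+u\cdot\na B+\curl\bigl(\sigma(\rho)\curl B\bigr)=B\cdot\na u,\\
\dive u=\dive B=0,\\
(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the magnetic field $B$ and the total pressure $\Pi$, and $d(u)=\frac12(\na u+\na u^T)$. The functions $\mu$ and $\sigma$ are the viscosity and the resistivity. For $B=0$ one recovers the inhomogeneous Navier-Stokes system $(INS)$. Discontinuous densities describe mixtures of immiscible fluids, whose viscosities and resistivities may differ by orders of magnitude.

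For every $\ell>0$, the set of solutions of \eqref{MHD} is preserved by
\begin{equation}\label{scaling}
(\rho,u,B)(t,x)\longmapsto(\rho,\ell u,\ell B)(\ell^2t,\ell x).
\end{equation}
Thus $L^\infty$ is a critical space for $\rho_0$, and $\dot B^{1/2}_{2,1}\subset\dot H^{1/2}\subset\dot B^{1/2}_{2,\infty}$ are critical spaces for $u_0$ and $B_0$.

For $(INS)$ with constant viscosity and a density lying between two positive constants, Zhang \cite{Zh} constructed global solutions when $u_0$ is small in $\dot B^{1/2}_{2,1}$, and Danchin and Wang \cite{DW} showed that they are unique. Hao, Shao, Wei and Zhang \cite{HSWZ} reached $\dot H^{1/2}$, allowed vacuum, and found that uniqueness does not require $\na u\in L^1_T(L^\infty)$. Abidi, Gui and Zhang \cite{AGZ2} then showed that $u_0\in\dot H^{1/2}$ need only be small in $\dot B^{1/2}_{2,\infty}$.

For $(INS)$ with variable viscosity, global weak solutions are due to Lions \cite{Lions}, who left their regularity and uniqueness open. Desjardins \cite{Des} propagated $H^1$ regularity in two dimensions when $\mu(\rho_0)$ is uniformly close to a constant. The same restriction appears in \cite{AZ} and in the recent work of Peng and Wang \cite{PW}. Large variations of the viscosity have been treated when $\mu(\rho_0)$ has some smoothness, see for instance \cite{HLL,HW,NW}.

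For \eqref{MHD}, finite energy weak solutions were obtained by Gerbeau and Le Bris \cite{GL}, and solutions in critical Besov spaces with nearly constant density by Abidi and Paicu \cite{AP}. When $\mu$ and $\sigma$ are both constant, Li, Ni and Shou \cite{LNS} extended the result of \cite{AGZ2} to \eqref{MHD}. The work closest to ours is that of Abidi, Gui and Zhang \cite{AGZ}. For $\rho_0$ between two positive constants, they constructed a global solution with $(u,B)\in C([0,\infty[;\dot H^{1/2})\cap L^4(\R^+;\dot H^1)$ under the two conditions
\begin{equation}\label{AGZcond}
\|(u_0,B_0)\|_{\dot H^{1/2}}\ll1\quad\text{and}\quad\|\mu(\rho_0)-1\|_{L^\infty}+\|\sigma(\rho_0)-1\|_{L^\infty}\ll1.
\end{equation}
They proved uniqueness when, in addition, $\mu\equiv1$ and $(u_0,B_0)\in\dot B^{1/2}_{2,1}$.

Our aim is to remove the second condition in \eqref{AGZcond} from both results, and the $\dot B^{1/2}_{2,1}$ condition from the uniqueness result. We only assume that $\rho_0$ is measurable, that $\mu$ and $\sigma$ are continuous, and that for some $\Lambda\ge2$, as large as one wishes,
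\begin{equation}\label{hyp}
\Lambda^{-1}\le\rho_0\le\Lambda\ \text{ in }\R^3,\qquad\Lambda^{-1}\le\mu,\sigma\le\Lambda\ \text{ on }[\inf\rho_0,\sup\rho_0].
\end{equation}

For a pair of vector fields $V=(u,B)$ we write
\[
V^\sharp\eqdefa(B,u),\qquad RV\eqdefa(\rho u,B),\qquad\cD V\eqdefa\bigl(\sqrt2\,d(u),\curl B\bigr),
\]
and we let $A$ multiply the two components of $\cD V$ by $\mu(\rho)$ and $\sigma(\rho)$ respectively. The subscript ``sol'' indicates solenoidal fields.

\begin{defi}\label{defweak}
Let $V_0=(u_0,B_0)\in L^2+\dot H^1$ be solenoidal. A weak solution of \eqref{MHD} on $[0,T]$ is a distributional solution $(\rho,V)$, $V=(u,B)$, with the following properties.
\begin{itemize}
\item $\rho$ is bounded, $V\in L^2_T(\dot H^1_\sol)$, $V-V_0\in C_{\rm w}([0,T];L^2)$ and $V(0)=V_0$.
\item For some $\Phi\in\dot H^1_\sol$ with $V_0-\Phi\in L^2$, the field $Z=V-\Phi$ satisfies
\begin{equation}\label{energy}
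\frac12(RZ|Z)(t)+\int_s^t(A\cD V|\cD Z)\,dt'\le\frac12(RZ|Z)(s)-\int_s^t\bigl(R\,u\cdot\na\Phi-B\cdot\na\Phi^\sharp\big|Z\bigr)dt'
\end{equation}
for all $t\in[s,T]$, when $s=0$ and for almost every $s>0$.
\end{itemize}
Such times $s$ are called admissible. The solution is global if this holds for all $T$.
\end{defi}

The choice of $\Phi$ is irrelevant, by the proof of Lemma \ref{lemrel}. For $V_0\in L^2$ one may take $\Phi=0$, and \eqref{energy} is then Leray's strong energy inequality. Subtracting a regular part in order to allow infinite energy is an idea of C.~Calder\'on \cite{CCal}.

Our first result allows both coefficients to vary.

\begin{thm}\label{thm1}
Assume \eqref{hyp}. There are constants $\mathfrak c>0$ and $\beta\in]0,1[$, depending only on $\Lambda$, such that if $V_0=(u_0,B_0)$ is solenoidal and
\begin{equation}\label{small}
\|V_0\|_{\dot B^{1/2}_{2,\infty}}\le\mathfrak c,
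\end{equation}
then \eqref{MHD} has a global weak solution. Moreover, for every global weak solution with these data, equality holds in \eqref{energy} for all $0\le s\le t$, and the function
\[
\mathfrak N(t)\eqdefa t^{\frac14}\|\na V(t)\|_{L^2}+t^{\frac12}\|B(t)\|_{L^\infty}+t^{\frac{1+\beta}2}[B(t)]_{C^\beta}
\]
satisfies
\begin{equation}\label{est1}
\|V\|_{\wt L^\infty(\R^+;\dot B^{1/2}_{2,r})}+\|\mathfrak N\|_{L^r(\R^+;dt/t)}\lesssim\|V_0\|_{\dot B^{1/2}_{2,r}}\qquad\text{for all }r\in[1,\infty].
\end{equation}
In particular, if $V_0$ also belongs to $\dot H^{1/2}$, then $V\in C([0,\infty[;\dot H^{1/2})$ and
\begin{equation}\label{est1b}
\begin{split}
\|V\|_{\wt L^\infty(\R^+;\dot H^{1/2})}&+\|\na V\|_{L^4(\R^+;L^2)}+\|t^{-\frac14}\na V\|_{L^2(\R^+;L^2)}\\
&+\|t^{\frac14}\na V\|_{L^\infty(\R^+;L^2)}+\|B\|_{L^2(\R^+;L^\infty)}\lesssim\|V_0\|_{\dot H^{1/2}}.
\end{split}
\end{equation}
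\end{thm}

To our knowledge, Theorem \ref{thm1} is new even for $(INS)$. For constant viscosity, the same hypotheses give uniqueness among all weak solutions.

\begin{thm}\label{thm2}
Assume \eqref{hyp} and $\mu\equiv1$. If \eqref{small} holds with $\mathfrak c=\mathfrak c(\Lambda)$ small enough, then \eqref{MHD} has exactly one global weak solution. It satisfies
\begin{equation}\label{est2}
\begin{split}
\bigl\|t^{\frac14}\bigl(\p_tV,\na^2u,\na\Pi,\curl(\sigma(\rho)\curl B)\bigr)\bigr\|_{L^2(\R^+;L^2)}+\|t^{\frac12}\na u\|_{L^2(\R^+;L^\infty)}&\lesssim\|V_0\|_{\dot H^{1/2}},\\
\|\na u\|_{L^1(\R^+;L^\infty)}&\lesssim\|V_0\|_{\dot B^{1/2}_{2,1}},
\end{split}
\end{equation}
whenever the right-hand sides are finite.
\end{thm}

\begin{rmk}
(1) The data need not belong to $\dot H^{1/2}$. For instance, if $\rho_0$ and $V_0$ are homogeneous of degrees $0$ and $-1$, the solution of Theorem \ref{thm2} is self-similar.

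(2) Proposition \ref{propH1} below also applies to large data. For any weak solution and any admissible $s$ with $V(s)\in\dot H^1$, it gives Leray's bound $\|\na V(t)\|_{L^2}\lesssim\|\na V(s)\|_{L^2}$ for $0\le t-s\le c(\Lambda)\|\na V(s)\|_{L^2}^{-4}$.

(3) We do not prove uniqueness for variable viscosity, even of small oscillation. Our argument needs $\na u$ and $\Pi$ to be bounded in space at almost every time, which we only obtain for constant $\mu$. Also, under \eqref{AGZcond} the solution of \cite{AGZ} obeys further bounds, such as $t^{1/4}\p_tV\in L^2(L^2)$ and $\na V\in L^2(L^3)$. These are not asserted in Theorem \ref{thm1}. Already for elliptic equations with coefficients of large oscillation, gradients are in general only slightly better than $L^2$, see \cite{Mey}.
\end{rmk}

Let us describe the method. The estimate of \cite{Des}, on which \cite{AGZ} relies, differentiates the dissipation $\cE=(A\cD V|\cD V)$ in time. This produces a term of size $\int|\na V|^3dx$, which is where the small oscillation is used. We never differentiate $\cE$. Instead we solve the problem with the density frozen at time $s$, transport the \emph{gradient} of this solution by the flow, and project the result back onto gradients. Calder\'on's commutator theorem shows that the projection almost commutes with the flow, as soon as the gradient lies in $L^p$ for some $p>2$. Meyers' estimate provides such a $p$ for every $\Lambda$. We obtain a discrete growth inequality for $\cE$, whose losses are summable over dyadic time scales. Commutators of this type have been used before to study mixing by Sobolev flows, see \cite{Leg,HS}.

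For uniqueness we adapt the Lagrangian method of Danchin and Mucha \cite{DM}, also used in \cite{AGZ}. The flows need not be Lipschitz up to $t=0$, so we use the map sending the particles of one solution to those of the other. We measure its gradient in a space of functions whose product with the current $\curl B$ is square integrable.

The paper is organized as follows. Section \ref{S2} contains the {\it a priori} estimates. Theorem \ref{thm1} is proved in Section \ref{S3}, and Theorem \ref{thm2} in Section \ref{S4}. The appendix collects the tools we need on transport equations, singular integrals and elliptic regularity.

\medskip
\noindent{\bf Notations.} We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Lambda$, and $a\approx b$ if $a\lesssim b\lesssim a$. We set $(f|g)=\int_{\R^3}f\cdot g\,dx$, $(\na u)_{ij}=\p_ju^i$ and $[S,T]=ST-TS$. The Leray projector is $\PP$, and $\QQ=\Id-\PP$. Balls are denoted by $\cB(x,r)$. We put $\dot H^1=\{f\in L^6:\na f\in L^2\}$, $\|f\|_{C^\beta}=\|f\|_{L^\infty}+[f]_{C^\beta}$ and $L^r_T(X)=L^r(]0,T[;X)$. Besov spaces and dyadic blocks $\dot\Delta_j$ are as in \cite{BCD}. The norm of $\wt L^\infty(\R^+;\dot B^{1/2}_{2,r})$ is the $\ell^r$ norm of $2^{j/2}\|\dot\Delta_jf\|_{L^\infty(\R^+;L^2)}$.

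\section{{\it A priori} estimates}\label{S2}

The exponents $p\in]2,3]$ and $\alpha\in]0,\frac12]$ are fixed in Lemma \ref{lemell}, and $\gamma\eqdefa1-2/p\in]0,\frac13]$. We measure the data by
\[
K(\ell,f)\eqdefa\|\min(1,\ell|D|)f\|_{L^2},\qquad k(t)\eqdefa t^{-\frac14}K(\sqrt t,V_0),\qquad\e\eqdefa\sup_{t>0}k(t).
\]
The function $K(\ell,f)$ is nondecreasing in $\ell$, and $K(\ell,f)/\ell$ is nonincreasing. Hence $k(2t)\approx k(t)$. The scaling \eqref{scaling} changes $k(t)$ into $k(\ell^2t)$. Young's inequality for series gives
\begin{equation}\label{besov}
\|k\|_{L^r(dt/t)}\approx\|(k(2^j))_j\|_{\ell^r(\mathbb Z)}\approx\|V_0\|_{\dot B^{1/2}_{2,r}}\qquad(1\le r\le\infty).
\end{equation}
So \eqref{small} means that $\e$ is small.

\subsection{Variable viscosity case}

In order to cover approximate solutions as well, we take a drift $W=(W_1,W_2)\in L^2_T(\dot H^1_\sol)$ and consider
\begin{equation}\label{lin}
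\begin{cases}
\p_t\rho+W_1\cdot\na\rho=0,\\
\p_t(RV)+W_1\cdot\na(RV)+\cD^*A\cD V=W_2\cdot\na V^\sharp,\\
(\rho,V)|_{t=0}=(\rho_0,V_0),
\end{cases}
\end{equation}
the second equation being tested against solenoidal pairs. Weak solutions are defined as in Definition \ref{defweak}, with $(W_1,W_2)$ replacing $(u,B)$ in the last integral of \eqref{energy}. The system \eqref{MHD} is the case $W=V$. No gradient term appears in its third equation, since that equation is divergence free.

On a given time interval, $\|\cdot\|_*$ denotes the norm of $L^2$ in time with values in the dual of $H^1_\sol$. We shall often use that $L^{3/2}\subset H^{-1}$ and $\|f\cdot\na g\|_{L^{3/2}}\lesssim\|\na f\|_{L^2}\|\na g\|_{L^2}$.

\begin{lem}\label{lemrel}
Let $(\rho,V)$ be a weak solution of \eqref{lin}, let $s$ be admissible and $I=[s,s+1]\subset[0,T]$. Let $\Psi\in C(I;\dot H^1_\sol)$ satisfy $V(s)-\Psi(s)\in L^2$ and $\p_t\Psi\in L^2(I;L^2+L^{3/2})$. Then $Z=V-\Psi$ satisfies
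\[
\sup_I\|Z\|_{L^2}+\|\na Z\|_{L^2(I;L^2)}\lesssim\|Z(s)\|_{L^2}+\|R\p_t\Psi+\cD^*A\cD\Psi\|_*+\|\na W\|_{L^2(I;L^2)}\|\na\Psi\|_{L^\infty(I;L^2)}.
\]
\end{lem}

\begin{proof}
Put $Z_0=V-\Phi$, $\psi=\Psi-\Phi\in C(I;H^1_\sol)$ and $D_t=\p_t+W_1\cdot\na$. The two equations of \eqref{lin} give
\begin{align*}
\frac d{dt}(RZ_0|\psi)&=(RZ_0|D_t\psi)-(A\cD V|\cD\psi)+\bigl(W_2\cdot\na V^\sharp-R\,W_1\cdot\na\Phi\big|\psi\bigr),\\
\frac12\frac d{dt}(R\psi|\psi)&=(R\psi|D_t\psi).
\end{align*}
These identities are justified by regularizing $\psi$, since $Z_0\in L^2(I;H^1)$ and $W\in L^2(I;L^6)$. We subtract the first one from the energy inequality for $Z_0$ and add the second one. As $(W_2\cdot\na f^\sharp|f)=0$ for $f\in H^1$, we find
\begin{multline*}
\frac12(RZ|Z)(t)+\int_s^t(A\cD Z|\cD Z)\,dt'\le\frac12(RZ|Z)(s)\\
-\int_s^t\bigl\langle R\p_t\Psi+\cD^*A\cD\Psi+R\,W_1\cdot\na\Psi-W_2\cdot\na\Psi^\sharp,Z\bigr\rangle dt'.
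\end{multline*}
Since $\|\cD Z\|_{L^2}=\|\na Z\|_{L^2}$, the lemma follows.
\end{proof}

On solenoidal pairs one has $\cD^*\cD=-\Delta$. We define
\begin{equation}\label{Gamma}
\cG\eqdefa(-\Delta)^{-1}\PP\cD^*:L^2\to\dot H^1_\sol,\qquad\Gamma\eqdefa\cD\cG.
\end{equation}
Then $\cG\cD=\Id$ on $\dot H^1_\sol$, and $\Gamma$ is the orthogonal projector of $L^2$ onto $\cD\dot H^1_\sol$. Its symbol is homogeneous of degree zero and smooth away from the origin.

For $v\in L^1_T(\dot H^1_\sol)$, let $\cT_tg$ be the solution of $\p_tf+v\cdot\na f=0$, $f(0)=g$, see Appendix \ref{App}. It acts on tensors component by component. We set $\zeta(t)\eqdefa\int_0^t\|\na v\|_{L^2}\,dt'$.

\begin{lem}\label{lemcom}
For $g\in L^p$ and $\phi\in\dot H^1$, one has
\[
\|[\Gamma,\cT_t]g\|_{L^2}\lesssim\zeta(t)^\gamma\|g\|_{L^p}\quad\text{and}\quad\|\cT_t\phi-\phi\|_{L^2}\lesssim\zeta(t)^{\frac23}\|\na\phi\|_{L^2}.
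\]
\end{lem}

\begin{proof}
By stability and density, we may assume that $v$ is smooth in $x$ and that $g,\phi\in C_c^\infty$. The function $f=[\Gamma,\cT_t]g$ vanishes at $t=0$ and solves
\[
\p_tf+v\cdot\na f=[v\cdot\na,\Gamma]\cT_tg.
\]
Let $\frac1m=\frac12+\frac1p<1$. By \eqref{calderon}, $\|f(t)\|_{L^m}\lesssim\zeta(t)\|g\|_{L^p}$. We also have $\|f(t)\|_{L^p}\lesssim\|g\|_{L^p}$. Since $\frac12=\frac\gamma m+\frac{1-\gamma}p$, H\"older's inequality gives the first bound.

Similarly, $\cT_t\phi-\phi$ is transported with source $-v\cdot\na\phi$. Its $L^{3/2}$ norm is therefore $\lesssim\zeta(t)\|\na\phi\|_{L^2}$, and its $L^6$ norm is $\lesssim\|\na\phi\|_{L^2}$. The second bound follows by interpolation.
\end{proof}

Let $R_0$ and $A_0$ be the operators $R$ and $A$ associated with $\rho_0$. For $w_0\in\dot H^1_\sol$, the frozen problem
\begin{equation}\label{frozen}
(R_0w_t|\phi)+(A_0\cD w|\cD\phi)=0\quad\text{for all }\phi\in H^1_\sol,\qquad w(0)=w_0,
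\end{equation}
has a solution $w\in C([0,\infty[;\dot H^1_\sol)$, which is smooth in $t>0$ and satisfies
\begin{equation}\label{frozenest}
\begin{split}
&\|A_0^{\frac12}\cD w(t)\|_{L^2}\le\|A_0^{\frac12}\cD w_0\|_{L^2},\\
&\|w_t\|_{L^2(\R^+;L^2)}+\sup_{t>0}\bigl(t^{\frac12}\|w_t\|_{L^2}+t\|\na w_t\|_{L^2}\bigr)\lesssim\|\na w_0\|_{L^2}.
\end{split}
\end{equation}
Indeed, for $w_0\in H^1_\sol$ this is the spectral theorem for the closed form $(A_0\cD\cdot|\cD\cdot)$ on $L^2_\sol$, equipped with the scalar product $(R_0\cdot|\cdot)$. The general case follows by density.

The next lemma turns $w$ into an approximate solution of the problem with moving coefficients. It is the main step of the paper.

\begin{lem}\label{lemapp}
Let $T\le1$, $\|\na v\|_{L^2_T(L^2)}\le\eta\le1$ and $\rho(t)=\cT_t\rho_0$. Let $w$ solve \eqref{frozen}, and set
\[
N\eqdefa\|\na w_0\|_{L^2},\qquad\Psi(t)\eqdefa\cG\cT_t\cD w(t).
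\]
Then $\Psi\in C([0,T];\dot H^1_\sol)$, $\Psi(0)=w_0$, $\|\na\Psi\|_{L^\infty_T(L^2)}\lesssim N$, $\p_t\Psi\in L^2_T(L^2+L^{3/2})$, and
\begin{equation}\label{app}
\sup_{[0,T]}\|\Psi-w\|_{L^2}+\|\cD\Psi-\cT_t\cD w\|_{L^2_T(L^2)}+\|R\p_t\Psi+\cD^*A\cD\Psi\|_*\lesssim\eta^\gamma N.
\end{equation}
\end{lem}

\begin{proof}
The first three assertions hold because $\cT_t$ is a strongly continuous family of isometries of $L^2$. Note that $\zeta\le\eta$, and that $\|\zeta(t)/t\|_{L^2(0,T)}\le2\eta$ by Hardy's inequality.

\smallskip
\noindent{\bf Step 1.} The time derivative.

For $\phi\in\dot H^1_\sol$ one has
\[
\p_t\bigl(\cG\cT_t\cD\phi\bigr)=-\sum_j\cG\p_j\bigl(v^j\,\cT_t\cD\phi\bigr).
\]
The operators $\cG\p_j$ are of order zero, so the right-hand side is bounded in $L^{3/2}$ by $C\|\na v(t)\|_{L^2}\|\na\phi\|_{L^2}$. Hence $\|\cG\cT_t\cD\phi-\phi\|_{L^{3/2}}\lesssim\zeta(t)\|\na\phi\|_{L^2}$. We use the first of these bounds with $\phi=w(t)$ and the second with $\phi=w_t(t)$. By \eqref{frozenest},
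\begin{equation}\label{dtPsi}
\|\p_t\Psi-w_t\|_{L^2_T(L^{3/2})}\lesssim N\bigl\|\,\|\na v(t)\|_{L^2}+\zeta(t)/t\,\bigr\|_{L^2(0,T)}\lesssim\eta N.
\end{equation}
Moreover $\|\Psi-w\|_{L^{3/2}}\lesssim\eta N$ and $\|\Psi-w\|_{L^6}\lesssim N$, so that $\|\Psi-w\|_{L^2}\lesssim\eta^{2/3}N$.

\smallskip
\noindent{\bf Step 2.} The gradient.

Let $g\eqdefa\Gamma(A_0\cD w)$. By \eqref{frozen}, $g=-\cD(-\Delta)^{-1}\PP(R_0w_t)$. Lemma \ref{lemell}(1) thus gives
\begin{equation}\label{wLp}
\|\cD w\|_{L^2_T(L^p)}\lesssim\|g\|_{L^2_T(H^1)}\lesssim\|(\na w,w_t)\|_{L^2_T(L^2)}\lesssim N.
\end{equation}
Since $\cD\Psi-\cT_t\cD w=[\Gamma,\cT_t]\cD w$, Lemma \ref{lemcom} bounds the second term of \eqref{app}.

\smallskip
\noindent{\bf Step 3.} The equation.

Let $\phi\in H^1_\sol$. We have $A\cT_t\cD w=\cT_t(A_0\cD w)$, $\Gamma\cD\phi=\cD\phi$ and $(R_0w_t|\phi)+(g|\cD\phi)=0$. Therefore
\begin{align*}
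\langle R\p_t\Psi+\cD^*A\cD\Psi,\phi\rangle={}&\bigl(R(\p_t\Psi-w_t)\big|\phi\bigr)+\bigl((R-R_0)w_t\big|\phi\bigr)\\
&+\bigl(A[\Gamma,\cT_t]\cD w+[\Gamma,\cT_t](A_0\cD w)+\cT_tg-g\,\big|\,\cD\phi\bigr).
\end{align*}
The first term is controlled by \eqref{dtPsi}, and the last one by Lemma \ref{lemcom} and \eqref{wLp}. For the second term, the transport equation gives $|\int(\rho(t)-\rho_0)f\,dx|\lesssim\zeta(t)\|\na f\|_{L^{6/5}}$ for $f\in L^1$. Hence
\[
\bigl|\bigl((R-R_0)w_t\big|\phi\bigr)\bigr|\lesssim\zeta(t)\|w_t\|_{H^1}\|\phi\|_{H^1}\lesssim\frac{\zeta(t)}tN\|\phi\|_{H^1}.
\]
Taking the $L^2$ norm in time completes the proof.
\end{proof}

\begin{prop}\label{propH1}
There is $c_1=c_1(\Lambda)>0$ with the following property. Let $(\rho,V)$ be a weak solution of \eqref{lin} on $[0,T]$. Assume that one of the following holds on $]0,T]$:
\[
{\rm(a)}\quad\|\na W(t)\|_{L^2}\le\tfrac12t^{-\frac14};\qquad\qquad{\rm(b)}\quad W=V\ \text{ and }\ k(t)\le c_1.
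\]
Then for all $0\le s<t\le T$ and all $\ell>0$,
\begin{equation}\label{H1}
\begin{gathered}
t^{\frac14}\|\na V(t)\|_{L^2}\lesssim k(t),\qquad K(\ell,V(t))\lesssim K(\ell,V_0),\\
\|V(t)-V(s)\|_{L^2}\lesssim K(\sqrt{t-s},V_0).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
We set
\[
\cE(t)\eqdefa(A\cD V|\cD V)(t)\approx\|\na V(t)\|_{L^2}^2,\qquad\eta(s,\tau)\eqdefa\tau^{-\frac14}\|\na W\|_{L^2(]s,s+\tau[;L^2)}.
\]
The quantity $\eta$ is invariant under \eqref{scaling}, when $W$ is scaled like $V$. In case (a),
\begin{equation}\label{etaa}
\eta(s,\tau)\le\Bigl(\frac\tau{s+\tau}\Bigr)^{\frac14}.
\end{equation}

\noindent{\bf Step 1.} The energy estimate.

For admissible $s$ we claim that
\begin{equation}\label{step1}
\sup_{[s,s+\tau]}\|V-V(s)\|_{L^2}+\|\na V\|_{L^2(]s,s+\tau[;L^2)}\lesssim\bigl(1+\eta(s,\tau)\bigr)K(\sqrt\tau,V(s)).
\end{equation}
By scaling we may take $\tau=1$. The claim is then Lemma \ref{lemrel} with the time-independent field $\Psi=\mathbf 1_{|D|\le1}V(s)$. If $W=V$, the left-hand side of \eqref{step1} dominates $\tau^{1/4}\eta(s,\tau)$. So there is $c_0=c_0(\Lambda)>0$ such that, in this case,
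\begin{equation}\label{etab}
\tau^{-\frac14}K(\sqrt\tau,V(s))\le c_0\quad\Longrightarrow\quad\eta(s,\tau)\lesssim\tau^{-\frac14}K(\sqrt\tau,V(s)).
\end{equation}

\noindent{\bf Step 2.} A discrete inequality for $\cE$.

Let $s$ be admissible, $\cE(s)<\infty$ and $\eta=\eta(s,\tau)\le1$. We claim that there is an admissible time $s'\in]s+\tau/2,s+\tau[$ with
\begin{equation}\label{onestep}
\cE(s')\le(1+C_1\eta^\gamma)\,\cE(s).
\end{equation}
After a translation and a scaling, $s=0$ and $\tau=1$. Take $w$ and $\Psi$ from Lemma \ref{lemapp}, with $v=W_1$ and $w_0=V(0)$. Lemma \ref{lemrel} and \eqref{app} give
\[
\|\cD V-\cT_t\cD w\|_{L^2(]0,1[;L^2)}\lesssim\eta^\gamma\cE(0)^{\frac12}.
\]
On the other hand, since the coefficients are transported, \eqref{frozenest} gives
\[
\|A^{\frac12}\cT_t\cD w(t)\|_{L^2}=\|A_0^{\frac12}\cD w(t)\|_{L^2}\le\cE(0)^{\frac12},
\]
with constant exactly one. Hence the mean of $\cE$ over $]\frac12,1[$ is at most $(1+C_1\eta^\gamma)\cE(0)$. This proves \eqref{onestep}.

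\smallskip
\noindent{\bf Step 3.} Iteration.

Fix $t\in]0,T]$. By \eqref{etaa} or \eqref{etab}, we have $\eta(0,t)\le1$. So \eqref{step1} gives $\|V(t)-V_0\|_{L^2}\lesssim K(\sqrt t,V_0)$, and it provides an admissible $s_0\in]0,t[$ with $\cE(s_0)\lesssim t^{-1/2}k(t)^2$. We construct admissible times $s_n<t$ such that $\tau_n\eqdefa t-s_n\le2^{-n}t$ and
\begin{equation}\label{iter}
\cE(s_n)\le\cE(s_0)\prod_{j<n}\bigl(1+C_12^{-j\gamma/4}\bigr)\le C_2\,\cE(s_0).
\end{equation}
Here $C_2=C_2(\Lambda)$ is the infinite product. Given $s_n$, Step 2 yields $s_{n+1}$ provided that $\eta(s_n,\tau_n)\le2^{-n/4}$. In case (a) this follows from \eqref{etaa}. In case (b) it follows from \eqref{etab} if $c_1$ is small, because
\[
\tau_n^{-\frac14}K(\sqrt{\tau_n},V(s_n))\le\tau_n^{\frac14}\|\na V(s_n)\|_{L^2}\lesssim C_2^{\frac12}\,2^{-\frac n4}k(t).
\]
Since $s_n\to t$, weak continuity and \eqref{iter} give the first inequality of \eqref{H1}. In particular, (b) implies (a) when $c_1$ is small.

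If $\ell\le\sqrt t$, then
\[
K(\ell,V(t))\le\ell\|\na V(t)\|_{L^2}\lesssim\ell t^{-\frac12}K(\sqrt t,V_0)\le K(\ell,V_0).
\]
If $\ell\ge\sqrt t$, then $K(\ell,V(t))\le K(\ell,V_0)+\|V(t)-V_0\|_{L^2}\lesssim K(\ell,V_0)$. This is the second inequality. The third one follows for admissible $s$ from \eqref{etaa}, \eqref{step1} and the second one. It extends to all $s$ by weak continuity.
\end{proof}

Next we combine Lemma \ref{lemapp} with an iteration of Campanato type.

\begin{prop}\label{propholder}
Let $\beta=\alpha/2$. If $\e$ is small enough, every global weak solution of \eqref{MHD} satisfies
\[
t^{\frac12}\|B(t)\|_{L^\infty}+t^{\frac{1+\beta}2}[B(t)]_{C^\beta}\lesssim k(t)\qquad\text{for all }t>0.
\]
\end{prop}

\begin{proof}
The field $B$ solves the linear equation
\begin{equation}\label{ind}
\p_tb+\curl\bigl(\sigma(\rho)\curl b-u\times b\bigr)=0.
\end{equation}
Let $f_{x,r}$ be the mean of $f$ over $\cB(x,r)$, and set
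\[
\osc_rf\eqdefa\sup_xr^{-\frac32}\|f-f_{x,r}\|_{L^2(\cB(x,r))},\qquad\av_rf\eqdefa\sup_x|f_{x,r}|.
\]
In Steps 1 and 2 we work on $[0,1]$ and assume that $\|\na u\|_{L^\infty(]0,1[;L^2)}\le\eta\le1$.

\smallskip
\noindent{\bf Step 1.} Square integrable solutions.

We have $\|u\times b\|_{L^2}\lesssim\eta\|b\|_{L^2}^{1/2}\|\na b\|_{L^2}^{1/2}$. So for $b_0\in L^2_\sol$, the equation \eqref{ind} has a unique solution $b\in C([0,1];L^2)\cap L^2(]0,1[;H^1_\sol)$ with $b(0)=b_0$, and its norm is $\lesssim\|b_0\|_{L^2}$. Choose $s\in]0,\frac12[$ with $\|\na b(s)\|_{L^2}\lesssim\|b_0\|_{L^2}$. We apply Lemma \ref{lemapp} on $[s,1]$, with $v=u$ and initial value $(0,b(s))$. It produces a frozen solution $(0,w)$ and an approximate solution $(0,\psi)$. The difference $y=b-\psi$ vanishes at time $s$ and solves
\[
\p_ty+u\cdot\na y+\curl(\sigma(\rho)\curl y)=b\cdot\na u-u\cdot\na\psi-\bigl(\p_t\psi+\curl(\sigma(\rho)\curl\psi)\bigr).
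\]
The right-hand side has $\|\cdot\|_*$ norm $\lesssim\eta^\gamma\|b_0\|_{L^2}$. The energy estimate and \eqref{app} give the first of the inequalities
\begin{equation}\label{bw}
\|b(1)-w(1)\|_{L^2}\lesssim\eta^\gamma\|b_0\|_{L^2},\qquad\|w(1)\|_{C^\alpha}\lesssim\|b_0\|_{L^2}.
\end{equation}
The second one follows from \eqref{frozenest} and Lemma \ref{lemell}(2), since $\curl(\sigma(\rho(s))\curl w)=-w_t$.

\smallskip
\noindent{\bf Step 2.} Localization.

Let $B\in L^\infty(]0,1[;\dot H^1_\sol)$ solve \eqref{ind}, with $B-B(0)\in C([0,1];L^2)$. Let $c$ be the mean of $B(0)$ over $\cB(0,1)$, and put $f=B(0)-c$ and $O=\osc_1B(0)$. A chain of overlapping unit balls gives $\|f\|_{L^2(\cB(x,1))}\lesssim(1+|x|)O$.

Let $L\ge1$, and let $\chi\in C_c^\infty(\cB(0,2))$ equal $1$ on $\cB(0,1)$. The field $a(x)=\int_0^1sf(sx)\times x\,ds$ satisfies $\curl a=f$ and $\|a\|_{L^2(\cB(0,2L))}\le4L\|f\|_{L^2(\cB(0,2L))}$. Thus $b_0=\curl(\chi(\cdot/L)a)$ equals $f$ on $\cB(0,L)$, and $\|b_0\|_{L^2}\lesssim L^{5/2}O$.

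Let $b$ be the solution of Step 1. Then $z=B-c-b$ is solenoidal and solves
\[
\p_tz+\curl\bigl(\sigma(\rho)\curl z-u\times(z+c)\bigr)=0.
\]
We test this equation with $\omega^2z$, where $\omega=e^{-|x|}$. We have $|\na\omega|\le\omega$, hence
\[
\|\na(\omega z)\|_{L^2}\lesssim\|\omega\curl z\|_{L^2}+\|\omega z\|_{L^2},\qquad\|\omega u\times(z+c)\|_{L^2}\lesssim\eta\|\omega z\|_{L^3}+\eta|c|.
\]
Young's inequality then gives $\frac d{dt}\|\omega z\|_{L^2}^2\lesssim\|\omega z\|_{L^2}^2+\eta^2|c|^2$. Since $z(0)$ vanishes on $\cB(0,L)$, we also have $\|\omega z(0)\|_{L^2}\lesssim e^{-L/2}O$. Together with \eqref{bw}, this yields
\begin{equation}\label{loc}
\begin{split}
&\|B(1)-c-w(1)\|_{L^2(\cB(0,1))}\lesssim\bigl(e^{-\frac L2}+\eta^\gamma L^{\frac52}\bigr)O+\eta|c|,\\
&\|w(1)\|_{C^\alpha}\lesssim L^{\frac52}O.
\end{split}
\end{equation}

\noindent{\bf Step 3.} Iteration.

We return to a weak solution of \eqref{MHD}. By scaling, it suffices to prove that $\|B(3)\|_{C^\beta}\lesssim k(1)$. Proposition \ref{propH1} gives $\|\na V\|_{L^2}\le Ck(1)\le C\e$ on $[1,3]$. Set
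\[
\Omega(r,t)\eqdefa\osc_rB(t)+r^{\frac12}\av_rB(t).
\]
Let $r\le1$, $[t,t+r^2]\subset[1,3]$ and $x_0\in\R^3$. We apply Step 2 to $(\rho,ru,B)(t+r^2\cdot,x_0+r\cdot)$, with $\eta=C\e r^{1/2}$. Given $\theta\in]0,\frac12]$, we take $L=4\log(1/\theta)$ and assume that $(C\e)^\gamma\le\theta^2$. The first right-hand side in \eqref{loc} is then $\lesssim\theta^2L^{5/2}\Omega(r,t)$. Restricting to $\cB(0,\theta)$ and taking the supremum over $x_0$, we get
\begin{align*}
\osc_{\theta r}B(t+r^2)&\lesssim(\theta^\alpha+\theta^{\frac12})L^{\frac52}\Omega(r,t),\\
\av_{\theta r}B(t+r^2)&\lesssim\av_rB(t)+L^{\frac52}\Omega(r,t).
\end{align*}
Hence $\Omega(\theta r,t+r^2)\le C\theta^\alpha L^{5/2}\Omega(r,t)$, with $C$ independent of $\theta$. We fix $\theta=\theta(\Lambda)$ so that $C\theta^\alpha L^{5/2}\le\theta^\beta$. Iterating from the time $3-\sum_{j<n}\theta^{2j}\ge1$, we obtain
\[
\osc_{\theta^n}B(3)\le\theta^{n\beta}\sup_{t\in[1,3]}\Omega(1,t)\lesssim\theta^{n\beta}\sup_{[1,3]}\|B\|_{L^6}\lesssim\theta^{n\beta}k(1).
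\]
Campanato's characterization of H\"older spaces and the $L^6$ bound complete the proof.
\end{proof}

\subsection{Constant viscosity case}

From now on $J\eqdefa\curl B$ and $D_t\eqdefa\p_t+u\cdot\na$. The energy estimates below are of the same kind as in \cite{AGZ,HSWZ}. The $L^6$ bound on $\na B$ used in \cite{AGZ} is replaced by the Morrey bound of Lemma \ref{lemell}.

\begin{prop}\label{propconst}
Let $\mu\equiv1$ and let $\e$ be small enough. Every global weak solution of \eqref{MHD} satisfies, for all $\tau>0$ and $I=[\tau,2\tau]$,
\begin{multline}\label{const}
\tau^{\frac14}\bigl\|\bigl(\p_tV,D_tV,\na^2u,\na\Pi,\curl(\sigma(\rho)J)\bigr)\bigr\|_{L^2(I;L^2)}\\
+\tau^{\frac12}\|V\|_{L^\infty(I;L^\infty)}+\tau^{\frac12}\|(\na u,\Pi)\|_{L^2(I;L^\infty)}\lesssim k(\tau).
\end{multline}
Moreover, $V$ is continuous on $I\times\R^3$ and $\na u\in L^2(I;C^\beta)$.
\end{prop}

\begin{proof}
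By scaling we take $\tau=2$, and we write $k=k(1)$. By Propositions \ref{propH1} and \ref{propholder}, $\|\na V\|_{L^2}+\|B\|_{C^\beta}\lesssim k$ on $[1,4]$. In particular, $\|B\cdot\na B\|_{L^2}\lesssim k^2$ there.

\smallskip
\noindent{\bf Step 1.} The estimate of $u_t$.

Let $P_n=\mathbf 1_{|D|\le n}\PP$, and let $z=z_n$ solve
\begin{equation}\label{fried}
P_n\bigl(\rho(z_t+u\cdot\na z)-B\cdot\na B\bigr)=\Delta z,\qquad z=P_nz,\qquad z(1)=P_nu(1).
\end{equation}
This is a linear ODE for $z-z(1)\in P_nL^2$, since $P_n\rho(t)P_n$ is uniformly positive on that space and Lipschitz in $t$. We have $\|u\cdot\na z\|_{L^2}\lesssim k\|\na z\|_{H^1}$. As $k$ is small, \eqref{fried} gives
\begin{equation}\label{zH2}
\|\na z\|_{H^1}\lesssim\|z_t\|_{L^2}+\|\na z\|_{L^2}+k.
\end{equation}
Testing \eqref{fried} with $z_t$, we get
\[
\frac12\frac d{dt}\|\na z\|_{L^2}^2+\|\sqrt\rho\,z_t\|_{L^2}^2\lesssim k\bigl(\|z_t\|_{L^2}+\|\na z\|_{L^2}+k\bigr)\|z_t\|_{L^2}.
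\]
Therefore
\begin{equation}\label{z1}
\|\na z\|_{L^\infty(]1,4[;L^2)}+\|(z_t,\na^2z)\|_{L^2(]1,4[;L^2)}\lesssim k.
\end{equation}
Any weak limit of $(z_n)$ solves the same linear Stokes problem as $u$, with the same value at $t=1$. It equals $u$, by Lemma \ref{lemid} applied to the difference. So $u$ satisfies \eqref{z1}.

\smallskip
\noindent{\bf Step 2.} The estimate of $B_t$.

Suppose first that $u$ and the transported coefficient $\sigma$ are smooth in $x$, and that $b$ is a solenoidal $H^\infty$ solution of \eqref{ind}. Let $f=\curl(\sigma\curl b)$, so that $D_tb=b\cdot\na u-f$. Since $D_t\sigma=0$, we have
\[
\frac12\frac d{dt}\|\sqrt\sigma\curl b\|_{L^2}^2+\|f\|_{L^2}^2=(f|b\cdot\na u)-\sum_i\bigl(\sigma\curl b\,\big|\,\na u^i\times\p_ib\bigr).
\]
By Lemmas \ref{lemell}(2) and \ref{lemX}(1)--(2),
\[
\bigl\||\curl b|\,|\na u|\bigr\|_{L^2}\lesssim\bigl(\|\na b\|_{L^2}+\|f\|_{L^2}\bigr)\|\na u\|_{H^1}.
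\]
Also $\|(b\cdot\na u,u\cdot\na b)\|_{L^2}\lesssim\|\na u\|_{H^1}\|\na b\|_{L^2}$. Hence
\[
\frac d{dt}\|\sqrt\sigma\curl b\|_{L^2}^2+\|f\|_{L^2}^2\lesssim\bigl(1+\|\na u\|_{H^1}^2\bigr)\|\na b\|_{L^2}^2.
\]
Gronwall's inequality and Step 1 give
\[
\|\na b\|_{L^\infty(]1,4[;L^2)}+\|(f,b_t,D_tb)\|_{L^2(]1,4[;L^2)}\lesssim\|\na b(1)\|_{L^2}.
\]
We now mollify $u$ and $\sigma(\rho(1))$ in $x$, and approximate $B(1)$ in $\dot H^1$ by solenoidal test fields. The transported coefficients converge to $\sigma(\rho)$ in $L^1_{\rm loc}$. A weak limit of the corresponding solutions therefore solves \eqref{ind}. It differs from $B$ by an element of $C([1,4];L^2)\cap L^2(]1,4[;H^1)$ vanishing at $t=1$, so it equals $B$. Thus
\begin{equation}\label{Bt}
\|(B_t,D_tB,\curl(\sigma(\rho)J))\|_{L^2(]1,4[;L^2)}\lesssim k.
\end{equation}

\noindent{\bf Step 3.} The Lipschitz estimate.

By Steps 1 and 2, the coefficients of the ODE \eqref{fried} are $H^1$ in time. We differentiate it and test with $y=z_t$. Using $\rho_t=-\dive(\rho u)$, we get
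\begin{align*}
\frac12\frac d{dt}&\|\sqrt\rho\,y\|_{L^2}^2+\|\na y\|_{L^2}^2\\
&=-\int\rho u\cdot\na\bigl((y+u\cdot\na z)\cdot y\bigr)dx-(\rho u_t\cdot\na z|y)-\bigl(\p_t(B\otimes B)\big|\na y\bigr)\\
&\lesssim k\|y\|_{H^1}^2+\bigl(k+\|u_t\|_{L^2}\bigr)\|\na z\|_{H^1}\|\na y\|_{L^2}+k\|B_t\|_{L^2}\|\na y\|_{L^2}.
\end{align*}
In the last line we used H\"older's inequality, with $u\in L^6$ and $\na u\in L^2$. By \eqref{zH2} and \eqref{z1},
\[
\frac d{dt}\|\sqrt\rho\,y\|_{L^2}^2+\|\na y\|_{L^2}^2\lesssim\bigl(1+\|u_t\|_{L^2}^2\bigr)\bigl(\|y\|_{L^2}^2+k^2\bigr)+\|B_t\|_{L^2}^2.
\]
We multiply by $t-1$, apply Gronwall's inequality with \eqref{z1} and \eqref{Bt}, and let $n\to\infty$. This gives
\[
\|(u_t,\na^2u)\|_{L^\infty(I;L^2)}+\|\na u_t\|_{L^2(I;L^2)}\lesssim k.
\]
It follows that $\|u\|_{L^\infty(I;C^{1/2})}+\|D_tu\|_{L^2(I;L^2\cap L^6)}\lesssim k$. The continuity of $V$ follows from the H\"older bounds and \eqref{H1}. Finally, with $f_1=\dive(B\otimes B)-\rho D_tu$, we have
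\[
\na u=\na(-\Delta)^{-1}\PP f_1,\qquad\Pi=\Delta^{-1}\dive f_1.
\]
Homogeneous multipliers of order $-1$ map $L^2\cap L^6$ into $W^{1,6}\subset C^\beta$, and those of order $0$ map $L^3\cap C^\beta$ into $C^\beta$. Hence $\|(\na u,\Pi)\|_{L^2(I;C^\beta)}+\|\na\Pi\|_{L^2(I;L^2)}\lesssim k$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S3}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Step 1.} Properties of an arbitrary weak solution.

Let $\e$ be small and let $(\rho,V)$ be a global weak solution. Propositions \ref{propH1} and \ref{propholder} give
\[
\mathfrak N(t)\lesssim k(t),\qquad\|\dot\Delta_jV(t)\|_{L^2}\lesssim K(2^{-j},V(t))\lesssim K(2^{-j},V_0).
\]
With \eqref{besov}, this proves \eqref{est1}. The cases $r=2,4,\infty$ give \eqref{est1b}.

By \eqref{H1}, $V-V_0\in C([0,\infty[;L^2)$ and $V\in L^\infty_{\rm loc}(]0,\infty[;\dot H^1)$. The field $Z=V-\Phi$ solves, against solenoidal test fields,
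\[
\p_t(RZ)+u\cdot\na(RZ)=-\cD^*A\cD V+B\cdot\na V^\sharp-R\,u\cdot\na\Phi.
\]
Lemma \ref{lemid} gives equality in \eqref{energy} for $s>0$, and we may let $s\to0$.

If $V_0\in\dot H^{1/2}$, then \eqref{H1} gives
\[
\|V(t)-V(s)\|_{\dot H^{1/2}}^2\lesssim\int_0^\infty\min\bigl(K(\ell,V_0),\|V(t)-V(s)\|_{L^2}\bigr)^2\frac{d\ell}{\ell^2}.
\]
This tends to zero as $t-s\to0$, by dominated convergence. Thus $V\in C([0,\infty[;\dot H^{1/2})$.

\smallskip
\noindent{\bf Step 2.} Approximate solutions.

Let $W\in L^\infty(\R^+;\dot H^1_\sol)$ vanish near $t=0$. Then the linear system \eqref{lin} has a unique global weak solution. Indeed, $\rho$ is given by the flow of $W_1$, and Galerkin's method yields $V-\Phi\in L^\infty_T(L^2)\cap L^2_T(H^1)$ for all $T$. Near $t=0$ the problem is autonomous. For $t>0$, Lemma \ref{lemid} gives continuity in $L^2$, the energy equality and uniqueness.

For $n\ge2$, we solve \eqref{lin} with the delayed drift
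\[
W^n(t)=0\quad\text{for }t\le\tfrac1n,\qquad W^n(t)=V^n\bigl((1-\tfrac1n)t\bigr)\quad\text{for }t>\tfrac1n.
\]
This is done successively on $[0,t_j]$, where $t_j=\frac1n(1-\frac1n)^{-j}$ and $j\ge0$. On $[0,t_0]$, case (a) of Proposition \ref{propH1} applies. If \eqref{H1} holds on $[0,t_j]$, then $W^n$ is known on $[0,t_{j+1}]$, and there $\|\na W^n(t)\|_{L^2}\le2C\e t^{-1/4}\le\frac12t^{-1/4}$. So \eqref{H1} holds on $[0,t_{j+1}]$ with the same constant. We obtain global solutions $(\rho^n,V^n)$ satisfying \eqref{H1} uniformly in $n$.

\smallskip
\noindent{\bf Step 3.} Passage to the limit.

We have $\|V^n(t)-V^n(s)\|_{L^2}\lesssim\e|t-s|^{1/4}$ and $\|\na V^n(t)\|_{L^2}\lesssim\e t^{-1/4}$. By the theorems of Rellich and Ascoli, a subsequence of $(V^n)$ converges to some $V$ in $C([0,T];L^2_{\rm loc})$ and weakly in $L^2_T(\dot H^1)$, for every $T$. Then $W^n\to V$ in $L^2_T(L^2_{\rm loc})$.

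By the stability theorem for transport equations, $\rho^n$ converges in $L^1_{\rm loc}$ to the density $\rho$ transported by $u$. Along a subsequence, $\rho^n$, $\mu(\rho^n)$ and $\sigma(\rho^n)$ converge boundedly almost everywhere. We can thus pass to the limit in every term, and $(\rho,V)$ solves \eqref{MHD} in the sense of distributions. It inherits \eqref{H1}, from which the energy equality follows as in Step 1. Hence it is a global weak solution.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{S4}

Existence is contained in Theorem \ref{thm1}. The bounds \eqref{est2} follow by summing \eqref{const} over $\tau=2^j$ and using \eqref{besov}. It remains to prove uniqueness.

Let $(\rho,V)$ and $(\bar\rho,\bar V)$ be two global weak solutions with the same data. Both satisfy Proposition \ref{propconst}. Set
\[
a(t)\eqdefa\|\na u(t)\|_{L^\infty}+\|\na\bar u(t)\|_{L^\infty}+\|\Pi(t)\|_{L^\infty},\qquad\Db\eqdefa\p_t+\bar u\cdot\na.
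\]
By \eqref{const}, $\int_\tau^{2\tau}a\,dt\lesssim\e$ for all $\tau$. Hence, for small $\e$,
\begin{equation}\label{kappa}
\exp\int_s^ta\,dt'\le2(t/s)^\kappa\quad\text{for }0<s\le t,\qquad\text{with }\kappa=C\e.
\end{equation}
For $s,t>0$, let $X_{t,s}$ and $\bar X_{t,s}$ be the flows of $u$ and $\bar u$ from time $s$ to time $t$. They are measure preserving $C^1$ diffeomorphisms. The spaces $\cM$, $\cX$ and the exponent $q_1>6$ are defined in Appendix \ref{App}.

\begin{lem}\label{lemY}
If $\e$ is small, the uniform limit $Y_t\eqdefa\lim_{s\to0}X_{t,s}\circ\bar X_{s,t}$ exists for each $t>0$ and preserves Lebesgue measure. It satisfies
\begin{gather}
Y_t\circ\bar X_{t,s}=X_{t,s}\circ Y_s,\qquad\|Y_t-\Id\|_{L^\infty}\lesssim\sqrt t,\qquad\rho(t)\circ Y_t=\bar\rho(t),\label{Y1}\\
|Y_t(x)-Y_t(y)|\lesssim|x-y|^{1-4\kappa}\qquad\text{for }t\le1,\ |x-y|\le1.\label{Y2}
\end{gather}
The matrix $F=\na Y$ has determinant one, and
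\begin{equation}\label{F}
\Db F=(\na u\circ Y)F-F\na\bar u,\qquad\|F(t)-\Id\|_{L^m}\lesssim t^{\frac3{2m}}\quad(2\le m\le2q_1).
\end{equation}
\end{lem}

\begin{proof}
Let $Y^s_t=X_{t,s}\circ\bar X_{s,t}$ for $s\le t$. Since $\|(u,\bar u)(t)\|_{L^\infty}\lesssim t^{-1/2}$, we have $|Y^s_t-\Id|\lesssim\sqrt t$. For $s'\le s$ one has $Y^{s'}_t=X_{t,s}\circ Y^{s'}_s\circ\bar X_{s,t}$, so \eqref{kappa} gives $|Y^{s'}_t-Y^s_t|\lesssim(t/s)^\kappa\sqrt s$. This proves the convergence, the preservation of measure, and the first two assertions of \eqref{Y1}.

The function $\rho\circ Y-\bar\rho$ is constant along the trajectories of $\bar u$. It tends to zero in $L^1_{\rm loc}$ as $t\to0$, because $\rho(t)$ and $\bar\rho(t)$ tend to $\rho_0$ and the measure preserving maps $Y_t$ tend uniformly to $\Id$. Hence it vanishes.

By \eqref{kappa} and \eqref{Y1}, $|Y_t(x)-Y_t(y)|\lesssim(t/s)^{2\kappa}(|x-y|+\sqrt s)$ for $s\le t$. The choice $s=\min(t,|x-y|^2)$ gives \eqref{Y2}.

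The matrix $F^s=\na Y^s$ solves the equation in \eqref{F} and equals $\Id$ at $t=s$. Therefore
\[
\frac d{dt}\|F^s-\Id\|_{L^m}\le a\|F^s-\Id\|_{L^m}+\|\na u\|_{L^m}+\|\na\bar u\|_{L^m}.
\]
Interpolating between \eqref{H1} and \eqref{const}, we get $\int_\tau^{2\tau}\|(\na u,\na\bar u)\|_{L^m}\,dt\lesssim\tau^{3/(2m)}$. If $\kappa\le3/(8q_1)$, it follows that
\[
\|F^s(t)-\Id\|_{L^m}\lesssim\sum_{j\ge0}2^{j\kappa}(2^{-j}t)^{\frac3{2m}}\lesssim t^{\frac3{2m}}.
\]
This bound passes to the limit $s\to0$. So does the identity $\det F^s=1$, by weak continuity of the determinant in $W^{1,4}_{\rm loc}$. Finally, \eqref{Y1} gives
\[
F(t)\circ\bar X_{t,s}=(\na X_{t,s}\circ Y_s)\,F(s)\,(\na\bar X_{t,s})^{-1},
\]
and differentiating in $t$ yields the equation for $F$.
\end{proof}

We write $\wt f=f\circ Y$. By \eqref{Y1}, $\Db\wt f=\wt{D_tf}$. We shall use the chain rule and the Piola identities
\begin{equation}\label{piola}
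\na\wt f=\wt{\na f}\,F,\qquad\dive(F^{-1}\wt f)=\wt{\dive f},\qquad\curl(F^T\wt f)=F^{-1}\wt{\curl f}.
\end{equation}
They hold for smooth vector fields $f$, since $Y_t\in W^{1,4}_{\rm loc}$ and $\det F=1$. As $Y_t$ preserves measure, each of them extends by density to those $f\in L^2_{\rm loc}$ for which the derivative on its right-hand side is in $L^2_{\rm loc}$.

Let us define
\begin{gather*}
\delta u\eqdefa\wt u-\bar u,\qquad\delta B\eqdefa F^T\wt B-\bar B,\qquad z=(z_1,z_2)\eqdefa(\PP\delta u,\PP\delta B),\\
e_1\eqdefa(\Id-F^{-1})\wt u,\qquad e_2\eqdefa(F^T-F^{-1})\wt B,\qquad h\eqdefa|F-\Id|+|F-\Id|^2.
\end{gather*}
Since $F^{-1}$ is a quadratic polynomial in $F$, we have $|F^{-1}-\Id|\lesssim h$.

Recall the inequality $|f(x)-f(y)|\lesssim|x-y|\bigl(\mathsf M|\na f|(x)+\mathsf M|\na f|(y)\bigr)$, where $\mathsf M$ is the maximal function. With \eqref{Y1}, it gives $\|\wt V-V\|_{L^2}\lesssim\sqrt t\,\|\na V\|_{L^2}$. Using \eqref{H1}, \eqref{const} and \eqref{F}, we deduce that
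\begin{equation}\label{apriori}
\|(\delta u,\delta B)(t)\|_{L^2}\lesssim t^{\frac14}.
\end{equation}
These fields are weakly continuous in $L^2$ for $t>0$. By \eqref{piola}, $\delta u-e_1$ and $\delta B-e_2$ are solenoidal, and
\begin{equation}\label{dec}
\begin{aligned}
\delta u&=z_1+\QQ e_1,&\qquad\dive\delta u&=\tr\bigl(\wt{\na u}(F-\Id)\bigr),\\
\delta B&=z_2+\QQ e_2,&\curl z_2&=F^{-1}\wt J-\bar J.
\end{aligned}
\end{equation}

The momentum equation reads $\rho D_tu=\dive S$ with $S=\na u-\Pi\,\Id+B\otimes B$. By \eqref{piola}, $\bar\rho\Db\wt u=\dive(\wt SF^{-T})$. Subtracting the equation for $\bar u$, we get
\begin{equation}\label{du}
\begin{split}
&\bar\rho\Db\delta u-\Delta\delta u+\na(\wt\Pi-\bar\Pi)=\dive G,\\
&G\eqdefa\wt S(F^{-T}-\Id)+\wt{\na u}(\Id-F)+\wt B\otimes\wt B-\bar B\otimes\bar B.
\end{split}
\end{equation}
Let $\bar\sigma=\sigma(\bar\rho)$. The magnetic equation, \eqref{F} and \eqref{piola} give
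\[
\Db(F^{-1}\wt B)+\curl(\bar\sigma F^T\wt J)=\na\bar u\,F^{-1}\wt B.
\]
Since $F^{-1}\wt B-\bar B=z_2-\PP e_2$, we arrive at the following system, to be tested against solenoidal fields:
\begin{equation}\label{zeq}
\begin{cases}
\bar\rho\Db z_1-\Delta z_1=\dive G-\bar\rho\Db\QQ e_1,\\
\Db z_2+\curl(\bar\sigma\curl z_2)=\Db\PP e_2+\na\bar u\,(z_2-\PP e_2)-\curl\bigl(\bar\sigma(F^T-F^{-1})\wt J\bigr).
\end{cases}
\end{equation}

\begin{lem}\label{lemstab}
There is a constant $C_0=C_0(\Lambda)$ with the following property. For each $\lambda\in]0,1[$, if $\e$ is small enough in terms of $\lambda$ and $\Lambda$, then
\[
\|z(1)\|_{L^2}+\|h(1)\|_{\cX}\le C_0\bigl(\|z(\lambda^2)\|_{L^2}+\|h(\lambda^2)\|_{\cX}\bigr).
\]
\end{lem}

\begin{proof}
All time norms are taken on $I=[\lambda^2,1]$, and the implicit constants do not depend on $\lambda$.

\smallskip
\noindent{\bf Step 1.} The coefficients.

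Let $N(t)=\|\na B\|_{L^2}+\|\curl(\sigma(\rho)J)\|_{L^2}$. Lemma \ref{lemell}(2), \eqref{Y2} and the preservation of measure give $\|\wt J\|_{L^2\cap L^p}\lesssim N$ and
\[
\int_{\cB(x,r)}|\wt J|^2dy\lesssim N^2r^{(1+2\alpha)(1-4\kappa)}\le N^2r^{1+\alpha}\qquad(r\le1),
\]
provided that $\kappa$ is small. Thus $\|\wt J\|_{\cM}\lesssim N$ by Lemma \ref{lemX}(1). Proposition \ref{propconst} now yields
\begin{equation}\label{nu}
\|a\|_{L^2(I)}+\|(V,\bar V)\|_{L^\infty(L^\infty)}+\|D_tV\|_{L^2(L^2)}+\|\wt J\|_{L^2(\cM)}\le\nu\eqdefa C(\lambda,\Lambda)\,\e.
\end{equation}
We assume that $\nu\le1$, and set
\[
\cZ\eqdefa\sup_I\|z\|_{L^2}+\|\na z\|_{L^2(L^2)},\qquad\cH\eqdefa\sup_I\|h\|_{\cX}.
\]
By \eqref{F} and Lemma \ref{lemX}(2), $\cH$ is finite. By \eqref{apriori}, \eqref{dec}, \eqref{nu} and the identity $\na\delta u=\wt{\na u}F-\na\bar u$, so is $\cZ$.

\smallskip
\noindent{\bf Step 2.} The energy estimate of $z$.

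We have the pointwise bounds
\[
|e_1|+|e_2|\lesssim\nu h,\qquad|\dive\delta u|\lesssim ah,\qquad|G|\lesssim(a+\nu)h+\nu|\wt B-\bar B|,
\]
and $\wt B-\bar B=z_2+\QQ e_2-(F^T-\Id)\wt B$. By \eqref{dec} and Lemma \ref{lemX}(2)--(3), we obtain successively
\begin{equation}\label{bounds}
\begin{split}
\|\na\QQ\delta u\|_{L^2(\cX)}+\|h\wt J\|_{L^2(L^2)}&\lesssim\nu\cH,\\
\sup_I\|\delta u\|_{L^2}+\|\delta u\|_{L^2(H^1)}+\|\wt B-\bar B\|_{L^2(\cX)}&\lesssim\cZ+\nu\cH,\\
\|G\|_{L^2(\cX)}&\lesssim\nu(\cZ+\cH).
\end{split}
\end{equation}
Next, \eqref{F} gives
\begin{equation}\label{DF}
\Db F=\na\delta u-(F-\Id)\na\bar u,\qquad\Db F^{-1}=\na\bar u\,F^{-1}-F^{-1}\wt{\na u}.
\end{equation}
Since $\wt{\na u}-\na\bar u=\na\delta u-\wt{\na u}(F-\Id)$, both matrices are bounded by $C(|\na\delta u|+ah)$. Hence
\[
|\Db e_i|\lesssim\nu\bigl(|\na\delta u|+ah\bigr)+h\,|\wt{D_tV}|.
\]
The last product is estimated in $L^{6/5}$, using $\cX\subset L^3$. We write $\Db\PP e_i=\PP\Db e_i+[\bar u\cdot\na,\PP]e_i$, and likewise for $\QQ$. By \eqref{calderon}, the commutator is bounded in $L^2$ by $Ca\|e_i\|_{L^2}$. Thus
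\[
\|(\Db\QQ e_1,\Db\PP e_2)\|_{L^2(L^2+L^{6/5})}\lesssim\nu(\cZ+\cH).
\]
The right-hand sides of \eqref{zeq} are therefore bounded in $L^2(H^{-1})$ by $C\nu(\cZ+\cH)$. Lemma \ref{lemid} gives
\begin{equation}\label{Zest}
\cZ\lesssim\|z(\lambda^2)\|_{L^2}+\nu(\cZ+\cH).
\end{equation}

\noindent{\bf Step 3.} The estimate of $h$.

We do not control $\na z_1$ in $\cX$. We therefore eliminate it from \eqref{DF} by means of the momentum equation, in the spirit of the effective flux for compressible fluids \cite{Hoff}. Let $\cN\eqdefa\na(1-\Delta)^{-1}\PP$. This operator maps $L^2$ into $H^1\subset\cX$, and $\p_j\cN$ is bounded on $\cX$ by Lemma \ref{lemX}(3). Applying $\cN$ to \eqref{du}, we get
\[
\na z_1+\cN\Db(\bar\rho\,\delta u)=\cN(\delta u+\dive G).
\]
So the matrix $P\eqdefa F-\Id+\cN(\bar\rho\,\delta u)$ solves
\[
\Db P=\na\QQ\delta u-(F-\Id)\na\bar u+\cN(\delta u+\dive G)+\bar u\cdot\na\cN(\bar\rho\,\delta u)-\cN\dive(\bar\rho\,\delta u\otimes\bar u).
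\]
By \eqref{nu} and \eqref{bounds},
\[
\|\Db P\|_{L^1(\cX)}+\sup_I\|\cN(\bar\rho\,\delta u)\|_{\cX}\lesssim\cZ+\nu\cH.
\]
For the quadratic part of $h$, \eqref{F} gives directly $\bigl|\Db|F-\Id|^2\bigr|\lesssim ah$. For $s,t\in I$, the maps $\bar X_{t,s}$ have Lipschitz constant at most $\exp\nu\le3$. Integrating along the flow and using Lemma \ref{lemX}(4), we conclude that
\begin{equation}\label{Hest}
\cH\lesssim\|h(\lambda^2)\|_{\cX}+\cZ+\nu\cH.
\end{equation}
The lemma follows from \eqref{Zest} and \eqref{Hest} once $\nu$ is small in terms of $\Lambda$.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm2}]
Let
\[
\mathfrak E(t)\eqdefa t^{-\frac14}\|z(t)\|_{L^2}+\|h(t,\sqrt t\,\cdot)\|_{\cX}.
\]
By \eqref{F}, \eqref{apriori} and Lemma \ref{lemX}(2), $\mathfrak E$ is bounded on $]0,\infty[$. Since $3/q_1<1/2$, Lemmas \ref{lemstab} and \ref{lemX}(4) give
\[
\mathfrak E(1)\le C_0\lambda^{3/q_1}\mathfrak E(\lambda^2).
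\]
We first fix $\lambda=\lambda(\Lambda)$ so that $C_0\lambda^{3/q_1}\le\frac12$, and then choose $\mathfrak c$ so that Lemma \ref{lemstab} applies. The scaling \eqref{scaling} preserves $\e$ and changes $\mathfrak E(t)$ into $\mathfrak E(\ell^2t)$. Therefore
\[
\mathfrak E(t)\le\tfrac12\mathfrak E(\lambda^2t)\qquad\text{for all }t>0.
\]
As $\mathfrak E$ is bounded, it vanishes identically. Thus $F=\Id$ and $z=0$, and \eqref{dec} gives $\delta u=\delta B=0$. Then $\Db(Y-\Id)=\delta u=0$, so that $Y_t=\Id$ by \eqref{Y1}. We conclude that $(\rho,u,B)=(\bar\rho,\bar u,\bar B)$.
\end{proof}

\appendix
\section{Tool box on transport, singular integrals and elliptic regularity}\label{App}

We use the following results of DiPerna and Lions \cite{DL}. A field $v\in L^1_T(\dot H^1_\sol)$ has a unique measure preserving flow $X_t$. The maps $\cT_tg=g\circ X_t^{-1}$ form a strongly continuous family of isometries of $L^m$ for $m<\infty$. For $g\in L^m$ with $2\le m\le\infty$, $\cT_tg$ solves $\p_tf+\dive(vf)=0$, and bounded solutions of this equation are unique. If $v_n$ is bounded in $L^2_T(\dot H^1_\sol)$ and tends to $v$ in $L^1_{\rm loc}$, or if $v_n$ is a mollification of $v$, then the corresponding solutions converge in $L^1_{\rm loc}$ at each time.

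\begin{lem}\label{lemid}
Let $I$ be an open interval, let $v\in L^\infty(I;\dot H^1_\sol)$, and let $\rho$ be transported by $v$, with $\Lambda^{-1}\le\rho\le\Lambda$. Let $Z\in L^2(I;H^1_\sol)$ satisfy $\p_t(\rho Z)+v\cdot\na(\rho Z)=f$ against solenoidal test fields, with $f\in L^2(I;H^{-1})$. Then $Z\in C(I;L^2)$ and $\frac d{dt}(\rho Z|Z)=2\langle f,Z\rangle$.
\end{lem}

\begin{proof}
Define $E(t):H^1_\sol\to(H^1_\sol)'$ by $\langle E\phi,\psi\rangle=(\rho\phi|\psi)$. Then $\langle E'\phi,\psi\rangle=\int\rho v\cdot\na(\phi\cdot\psi)\,dx$, so $E$ is Lipschitz in operator norm. By the equation, $(EZ)'\in L^2(I;(H^1_\sol)')$. Let $Z_n=\chi_n*Z$ be a mollification in time. The commutator
\[
(EZ_n)'-\chi_n*(EZ)'=E'Z_n+\int\chi_n'(t-s)\bigl(E(t)-E(s)\bigr)Z(s)\,ds
\]
is bounded from $L^2(H^1_\sol)$ to $L^2_{\rm loc}((H^1_\sol)')$, uniformly in $n$. It tends to zero when $Z$ is smooth in time, hence for every $Z$. Now
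\[
\frac d{dt}\langle EZ_n,Z_n\rangle=2\langle(EZ_n)',Z_n\rangle-\langle E'Z_n,Z_n\rangle.
\]
The same identity for $Z_n-Z_{n'}$ shows that $Z_n$ converges in $L^2$, locally uniformly in time. In the limit the convection term cancels $\langle E'Z,Z\rangle$, which gives the result.
\end{proof}

Calder\'on's commutator theorem \cite{Cal} is used in the following form. Let $T$ be a Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin, and let $\dive v=0$. Then
\begin{equation}\label{calderon}
\|[v\cdot\na,T]g\|_{L^m}\le C\|\na v\|_{L^{m_1}}\|g\|_{L^{m_2}},\qquad\frac1m=\frac1{m_1}+\frac1{m_2},
\end{equation}
for $1<m,m_2<\infty$ and $1<m_1\le\infty$.

The first part of the next lemma is Meyers' argument \cite{Mey}. The second part is the reduction of the curl-curl system to a scalar equation, which is found in the work of Kang and Kim \cite{KK}.

\begin{lem}\label{lemell}
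There are $p\in]2,3]$ and $\alpha\in]0,\frac12]$, depending only on $\Lambda$, such that the following holds for all measurable coefficients $\mu(x),\sigma(x)\in[\Lambda^{-1},\Lambda]$.
\begin{enumerate}
\item For $w\in\dot H^1_\sol$, one has $\|\cD w\|_{L^p}\lesssim\|\Gamma(A\cD w)\|_{H^1}$, with $\Gamma$ given by \eqref{Gamma}.
\item Let $b\in\dot H^1_\sol$, $J=\curl b$ and $N=\|\na b\|_{L^2}+\|\curl(\sigma J)\|_{L^2}$. Then
\[
\|b\|_{C^\alpha}+\|J\|_{L^p}+\sup_{x,r}r^{-\frac12-\alpha}\|J\|_{L^2(\cB(x,r))}\lesssim N.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\Gamma$ has norm one on $L^2$ and is bounded on $L^3$. By interpolation, we can fix $p\in]2,3]$ with $(1-\Lambda^{-2})\|\Gamma\|_{L^p\to L^p}<1$. The identity
\[
\cD w=\Gamma\bigl((1-\Lambda^{-1}A)\cD w\bigr)+\Lambda^{-1}\Gamma(A\cD w)
\]
is then solved by a Neumann series converging in $L^2\cap L^p$. It remains to use $H^1\subset L^p$.

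(2) Write $\sigma J=\na\psi+E$ with $E=\PP(\sigma J)$. Then $\|E\|_{H^1}+\|\na\psi\|_{L^2}\lesssim N$, and part (1) with $w=(0,b)$ bounds $\|J\|_{L^p}$. Since $\dive J=0$,
\[
\dive(\sigma^{-1}\na\psi)=-\dive(\sigma^{-1}E),\qquad\|E\|_{L^6}\lesssim N.
\]
The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} gives $[\psi]_{C^\alpha(\cB(x,2))}\lesssim N$ for all $x$, with some $\alpha=\alpha(\Lambda)\le\frac12$. For $r\le1$, Caccioppoli's inequality then gives
\[
\|J\|_{L^2(\cB(x,r))}\lesssim r^{\frac12+\alpha}N+\|E\|_{L^2(\cB(x,2r))}\lesssim r^{\frac12+\alpha}N.
\]
For $r\ge1$ this bound is trivial. Finally, by the Biot--Savart law,
\[
\|\dot\Delta_jb\|_{L^\infty}\lesssim2^{-j}\|\dot\Delta_jJ\|_{L^\infty}\lesssim2^{\frac j2}\sup_x\|J\|_{L^2(\cB(x,2^{-j}))}\lesssim2^{-j\alpha}N.
\]
Together with $\|b\|_{L^6}\lesssim N$, this bounds $\|b\|_{C^\alpha}$.
\end{proof}

We set $q\eqdefa\frac{2+p\alpha}{1+\alpha}\in]2,3[$ and $\frac1{q_1}\eqdefa\frac12-\frac1q$, and we define
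\begin{align*}
\|g\|_{\cM}&\eqdefa\|g\|_{L^q}+\sup_{x,r}r^{1-\frac3q}\|g\|_{L^q(\cB(x,r))},\\
\|h\|_{\cX}&\eqdefa\|h\|_{L^2}+\sup\bigl\{\|gh\|_{L^2}:\|g\|_{\cM}\le1\bigr\}.
\end{align*}
The norm of $\cX$ is monotone in $|h|$ and satisfies Minkowski's integral inequality.

\begin{lem}\label{lemX}
\begin{enumerate}
\item If $\|g\|_{L^2}+\|g\|_{L^p}\le N$ and $\int_{\cB(x,r)}|g|^2dy\le N^2r^{1+\alpha}$ for all $x$ and all $r\le1$, then $\|g\|_{\cM}\lesssim N$.
\item The embeddings $H^1\subset\cX$, $L^2\cap L^{q_1}\subset\cX$ and $\cX\subset L^3$ are continuous.
\item A Fourier multiplier whose symbol satisfies $|\na^j\mathfrak m(\xi)|\le C_j|\xi|^{-j}$ for all $j\ge0$ is bounded on $\cX$.
\item If $\Theta$ preserves measure and $\Theta,\Theta^{-1}$ are $3$-Lipschitz, then $\|h\circ\Theta\|_{\cX}\lesssim\|h\|_{\cX}$. For $0<\lambda\le1$, one has $\|h(\cdot/\lambda)\|_{\cX}\le\lambda^{3/q_1}\|h\|_{\cX}$.
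\end{enumerate}
\end{lem}

\begin{proof}
(1) H\"older's inequality gives $\|g\|_{L^q}\le N$, and $\int_{\cB(x,r)}|g|^qdy\le N^qr\le N^qr^{3-q}$ for $r\le1$.

(2) The first embedding is the Fefferman--Phong inequality \cite{Fef}: for $2<q\le3$,
\[
\|gh\|_{L^2}\le C_q\Bigl(\sup_{x,r}r^{1-\frac3q}\|g\|_{L^q(\cB(x,r))}\Bigr)\|\na h\|_{L^2}.
\]
The second one is H\"older's inequality. For the third, let $\|h\|_{\cX}=1$, $t\ge1$ and $E=\{|h|>t\}$. Then $|E|\le1$, so that $t|E|^{1/2}\le\|\mathbf 1_E\|_{\cM}\lesssim|E|^{1/3}$. Hence $|E|\lesssim t^{-6}$, and $\|h\|_{L^3}\lesssim1$.

(3) Fix $m\in]2,q[$. For $0<\|g\|_{\cM}\le1$, let $g_*=(\mathsf M|g|^m)^{1/m}\ge|g|$. The maximal operator is bounded on $L^{q/m}$ and on the Morrey spaces with this exponent \cite{CF}, so $\|g_*\|_{\cM}\lesssim1$. By the Coifman--Rochberg theorem, $g_*^2$ is an $A_1$ weight with constant depending only on $m$. The multiplier $T$ is a Calder\'on--Zygmund operator, hence is bounded on $L^2(g_*^2dx)$ uniformly in $g$. Both facts are in \cite[Chapter 7]{Gra}. Thus $\|g\,Th\|_{L^2}\lesssim\|g_*h\|_{L^2}\lesssim\|h\|_{\cX}$.

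(4) Change variables, and use $\|g\circ\Theta^{-1}\|_{\cM}\lesssim\|g\|_{\cM}$ and $\|g(\lambda\cdot)\|_{\cM}\le\lambda^{-3/q}\|g\|_{\cM}$.
\end{proof}

\end{document}
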